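\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Li--Sheng Liouville theorem]{A Short Proof of the Li--Sheng Liouville Theorem on $\det(f_{i\bar j})=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth plurisubharmonic solution of $\det(f_{i\bar j})=1$ on a domain in $\mathbb C^n$ which grows at least quadratically and defines a complete K\"ahler metric. Li and Sheng showed that $(f_{i\bar j})$ is then constant. We give a short, self-contained proof. One elementary lemma on subharmonic functions is used twice: first to bound the metric, then to show that its Christoffel symbols vanish.
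\end{abstract}

\maketitle

\section{\bf Introduction}

For a domain $\Omega\subset\mathbb C^n$, let $\mathcal R^\infty(\Omega)$ be the set of smooth real functions on $\Omega$ with positive definite complex Hessian $(f_{i\bar j})$. Each such $f$ defines a K\"ahler metric $\omega_f=\sqrt{-1}\sum f_{i\bar j}\,dz_i\wedge d\bar z_j$, and this metric is Ricci-flat when
\begin{equation}\label{MA}
\det(f_{i\bar j})=1.
\end{equation}
The basic solutions are $|z|^2$ and its pullbacks by linear maps of determinant one. Completeness does not single out their metrics: for $n\geq3$ there are complete nonflat solutions, even with Euclidean volume growth \cite{CR,Li,Sz}. On the other hand, Riebesehl and Schulz \cite{RS} proved that $(f_{i\bar j})$ is constant if $\Omega=\mathbb C^n$ and $\omega_f$ is uniformly equivalent to the Euclidean metric; see \cite[Theorem 2.4]{HT} and \cite{LLZ} for short proofs. Sz\'ekelyhidi \cite{AIM} asked whether a condition on the size of $f$ is enough.

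\begin{question}\label{Q}
Must a plurisubharmonic solution of \eqref{MA} on $\mathbb C^n$ which is comparable to $1+|z|^2$ be a quadratic polynomial?
\end{question}

Wang \cite{W} had settled the case $f=|z|^2+o(|z|^2)$, and Li and Sheng \cite{LS} settled the case where $\omega_f$ is complete. B.-L. Chen weakened their growth condition, keeping completeness; we know his work only from the account in \cite[\S1.2]{HS}. Recently Chu and Liu \cite{CL} answered Question \ref{Q} affirmatively, and Hu and Sheng \cite{HS} showed that a quadratic lower bound suffices. These two papers treat $\Omega=\mathbb C^n$ without completeness, by much longer arguments.

The purpose of this note is to give a simpler proof of the main theorem of \cite{LS}.

\begin{theorem}[Li--Sheng]\label{main}
Let $f\in\mathcal R^\infty(\Omega)$ be a solution of \eqref{MA} such that
\begin{enumerate}
\item[(1)] for some $\varepsilon>0$, $f\geq\varepsilon|z|^2$ as $|z|\to\infty$;
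\item[(2)] the metric $\omega_f$ is complete.
\end{enumerate}
Then the matrix $(f_{i\bar j})$ is constant.
\end{theorem}

The other two results of \cite{LS} follow in a few lines, and the upper bound on $f$ assumed there is not needed.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, $\Omega=\mathbb C^n$ and $f$ is a real quadratic polynomial.
\end{corollary}

For the last statement, which is now also contained in \cite{HS}, let $D$ be the squared norm of the $(2,0)$-part $f_{,ij}$ of the covariant Hessian of $f$ with respect to $\omega_f$.

\begin{theorem}\label{second}
Let $f\in\mathcal R^\infty(\mathbb C^n)$ satisfy \eqref{MA} and condition {\rm(1)} above. If $D\leq C(1+|f|)^2$ for some constant $C$, then $f$ is a real quadratic polynomial.
\end{theorem}

As in \cite{LS}, we study the trace $T$ of the inverse metric and Calabi's third-order quantity $S$. There, $T$ is bounded by combining a gradient estimate for $\log(1+f)$, a local eigenvalue estimate and a rescaling. A weighted estimate and a second rescaling, or else \cite{RS}, then give $S=0$. Our observation is that the two steps are the same statement. Both $\sqrt T$ and $\sqrt S$ are subharmonic, and
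\[
T=\frac n\varepsilon-\Delta\Big(\frac f\varepsilon-|z|^2\Big),\qquad S\leq-C\,\Delta\Big(\frac n\varepsilon-T\Big).
\]
Lemma \ref{key} says that in such an inequality the Laplacian term can be dropped as soon as the function in parentheses is nonnegative. So the first relation gives $T\leq n/\varepsilon$, and then the second gives $S=0$. Beyond the standard local identities of K\"ahler geometry, we use only the Laplacian comparison theorem.

The ingredients are classical. The barrier in Lemma \ref{key} is of the type introduced by Keller and Osserman \cite{K,O}; see Calabi \cite{C1} and Cheng--Yau \cite{CY} for such arguments on manifolds. The Bochner formula for $T$ is that of the Schwarz lemma \cite{Y1}. Correcting $T$ by the potential, and $S$ by $T$, goes back to \cite{Y2}. The quantity $S$ comes from \cite{C2,Y2}, and we compute with it in the tensor form of Phong, Sesum and Sturm \cite{PSS}.

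We read condition (1) as it is read in \cite{LS}, where it is taken to imply that $f$ attains its minimum on $\Omega$. This is automatic if $\Omega=\mathbb C^n$, or if the inequality holds outside a compact subset of $\Omega$. We need only that $f$ is bounded below. After adding a constant to $f$, we therefore have
\begin{equation}\label{lower}
f\geq\varepsilon|z|^2\quad\text{on }\Omega.
\end{equation}

\section{\bf Proof of Theorem \ref{main}}

\subsection{\bf Two lemmas}
The first lemma is purely Riemannian.

\begin{lemma}\label{key}
Let $M$ be a complete Riemannian manifold with nonnegative Ricci curvature. Let $w\geq0$ be continuous on $M$, and smooth and subharmonic on $\{w>0\}$. If
\[
w^2\leq b-\Delta\psi
\]
for a constant $b\geq0$ and a smooth function $\psi\geq0$, then $w^2\leq b$.
\end{lemma}

\begin{proof}
Put $m=\dim M$ and $c=8m+24$. Fix $p\in M$ and $a>0$, and let $r=d(p,\cdot)$. On the ball $\{r<a\}$ consider
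\[
F=aw-\psi-h,\qquad h=\frac{ca^4}{(a^2-r^2)^2}.
\]
The closed ball is compact and $h\to\infty$ as $r\to a$, so $F$ has a maximum point $q$.

We may assume that $r^2$ is smooth near $q$, with $|\nabla r^2|^2=4r^2$ and $\Delta r^2\leq4m$ at $q$. This is clear if $q=p$. Otherwise, following Calabi \cite{C1}, replace $r$ by $\frac12r(q)+d(p',\cdot)$, where $p'$ is the midpoint of a minimizing geodesic from $p$ to $q$. The new function is smooth near $q$ and touches $r$ from above at $q$, so $q$ remains a local maximum point. The Laplacian comparison theorem, $\Delta d(p',\cdot)\leq(m-1)/d(p',\cdot)$, then gives $\Delta r^2\leq2+4(m-1)$ at $q$.

Hence, at $q$,
\[
\Delta h\leq ca^4\,\frac{8m(a^2-r^2)+24r^2}{(a^2-r^2)^4}\leq\frac{h^2}{a^2}.
\]
Suppose that $F(q)>a\sqrt b$. Since $\psi\geq0$, we have $w>\sqrt b+h/a$ at $q$, and so
\[
0\geq\Delta F\geq-\Delta\psi-\Delta h\geq w^2-b-\frac{h^2}{a^2}>0,
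\]
which is absurd. Thus $F(p)\leq F(q)\leq a\sqrt b$, that is,
\[
w(p)\leq\sqrt b+\frac{\psi(p)+c}{a}.
\]
Now let $a\to\infty$.
\end{proof}

From here on, norms and covariant derivatives are those of $\omega_f$, repeated indices are summed, and $\Delta=f^{i\bar j}\partial_i\partial_{\bar j}$. This is the Laplace--Beltrami operator of a constant multiple of the K\"ahler metric. That metric is complete by (2), and $R_{i\bar j}=-\partial_i\partial_{\bar j}\log\det(f_{k\bar l})=0$ by \eqref{MA}. So Lemma \ref{key} applies on $\Omega$.

The second lemma is the usual Bochner--Kato argument. We write $\nabla'$ and $\nabla''$ for the $(1,0)$ and $(0,1)$ parts of $\nabla$.

\begin{lemma}\label{bochner}
Let $\sigma$ be a tensor field on $\Omega$, or a finite tuple of tensor fields, with $f^{p\bar q}\nabla_p\nabla_{\bar q}\sigma=0$. Then
\begin{equation}\label{B}
\Delta|\sigma|^2=|\nabla'\sigma|^2+|\nabla''\sigma|^2,
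\end{equation}
and $|\sigma|$ is subharmonic where it is positive.
\end{lemma}

\begin{proof}
The commutator $f^{p\bar q}[\nabla_p,\nabla_{\bar q}]$ acts on each index through the Ricci tensor, which vanishes. So $f^{p\bar q}\nabla_{\bar q}\nabla_p\sigma=0$ as well, and \eqref{B} follows from the Leibniz rule. Where $\sigma\neq0$, differentiating $|\sigma|^2$ gives $2\big|\partial|\sigma|\big|\leq|\nabla'\sigma|+|\nabla''\sigma|$. Therefore
\[
2|\sigma|\,\Delta|\sigma|=|\nabla'\sigma|^2+|\nabla''\sigma|^2-2\big|\partial|\sigma|\big|^2\geq0.\qedhere
\]
\end{proof}

\subsection{\bf Estimate of $T$}
The tuple $\sigma=(dz_1,\dots,dz_n)$ is holomorphic, so $\nabla''\sigma=0$. Set
\[
T=|\sigma|^2=\sum_k f^{k\bar k}=\Delta|z|^2,\qquad b=\frac n\varepsilon.
\]
By Lemma \ref{bochner}, $\sqrt T$ is subharmonic. The function $\psi=f/\varepsilon-|z|^2$ is nonnegative by \eqref{lower}, and $T=b-\Delta\psi$ because $\Delta f=n$. Lemma \ref{key} gives
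\begin{equation}\label{T}
T\leq b.
\end{equation}
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $(f_{i\bar j})$, then $T=\sum\lambda_j^{-1}$. So \eqref{MA} and \eqref{T} yield
\begin{equation}\label{eig}
\lambda_i=\prod_{j\neq i}\lambda_j^{-1}\leq b^{n-1}.
\end{equation}

\subsection{\bf Estimate of $S$}
Let $\Gamma^k_{ij}=f^{k\bar l}\partial_if_{j\bar l}$ be the Christoffel symbols in the coordinates $z$. They are the components of a tensor $\Gamma$, the difference between the connection of $\omega_f$ and the Euclidean one. Set $S=|\Gamma|^2$.

We have $\nabla_{\bar q}\Gamma^k_{ij}=\partial_{\bar q}\Gamma^k_{ij}=-R_{i\bar q}{}^k{}_j$. By the second Bianchi identity,
\[
f^{p\bar q}\nabla_p\nabla_{\bar q}\Gamma^k_{ij}
=-f^{p\bar q}\nabla_iR_{p\bar q}{}^k{}_j
=-f^{k\bar l}\nabla_iR_{j\bar l}=0.
\]
By Lemma \ref{bochner}, $\sqrt S$ is subharmonic where it is positive.

Next, put $\Gamma^k=\Gamma^k_{ij}\,dz_i\otimes dz_j=-\nabla'dz_k$. Using \eqref{eig}, and then \eqref{B} for $\sigma=(dz_1,\dots,dz_n)$, we obtain
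\begin{equation}\label{S}
S=f_{k\bar l}\langle\Gamma^k,\Gamma^l\rangle\leq b^{n-1}\sum_k|\Gamma^k|^2=b^{n-1}\Delta T.
\end{equation}

\subsection{\bf Proof of Theorem \ref{main}}
The function $\psi=b^{n-1}(b-T)$ is nonnegative by \eqref{T}, and $S\leq-\Delta\psi$ by \eqref{S}. Lemma \ref{key}, with $w=\sqrt S$ and constant $0$, gives $S=0$. Thus $\partial_if_{j\bar l}=0$ for all $i,j,l$. By conjugation $\partial_{\bar i}f_{l\bar j}=0$ too, so $(f_{i\bar j})$ is constant. \qed

\begin{remark}
The bound \eqref{T} is an equality for $f=|z|^2$ and $\varepsilon=1$. The growth condition was used only to provide a smooth function $\phi\geq|z|^2$ with $\Delta\phi$ bounded above, namely $\phi=f/\varepsilon$. Any other such function would serve equally well.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The metric $\omega_f$ is complete and has constant coefficients, so $\Omega$ is closed in $\mathbb C^n$ and hence equal to it. The function $f_{i\bar j}z_i\bar z_j-f$ is pluriharmonic, so it is the real part of an entire function $H$. By \eqref{lower}, $\operatorname{Re}H\leq C|z|^2$. The Borel--Carath\'eodory inequality, applied on each complex line through $0$, shows that $H$ is a polynomial of degree at most two.
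\end{proof}

\section{\bf Proof of Theorem \ref{second}}

By Corollary \ref{cor} it is enough to show that $\omega_f$ is complete. Let $\gamma:[0,\ell)\to\mathbb C^n$ be a unit speed geodesic with $\ell<\infty$, and put $y=f\circ\gamma$. Then
\[
y''=2\operatorname{Re}\big(f_{,ij}\dot\gamma^i\dot\gamma^j\big)+2f_{i\bar j}\dot\gamma^i\overline{\dot\gamma^j},
\]
so the bound on $D$ gives $|y''|\leq C'(1+|y|)$. By Gronwall's inequality, $y$ is bounded on $[0,\ell)$. Condition (1) then confines $\gamma$ to a compact subset of $\mathbb C^n$, so $\gamma$ extends beyond $\ell$. The Hopf--Rinow theorem shows that $\omega_f$ is complete. \qed

\begin{thebibliography}{99}

\bibitem{AIM} AIM problem list, \emph{Nonlinear PDEs in real and complex geometry} (2018), Monge--Amp\`ere equations, Problem 1.4.

\bibitem{C1} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

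\bibitem{C2} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958), 105--126.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{CL} J. Chu and Y. Liu, \emph{Quadratic growth rigidity for the complex Monge--Amp\`ere equation}, arXiv:2610.26016.

\bibitem{CR} R. Conlon and F. Rochon, \emph{New examples of complete Calabi--Yau metrics on $\mathbb C^n$ for $n\geq3$}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 259--303.

\bibitem{HT} H.-J. Hein and V. Tosatti, \emph{Higher-order estimates for collapsing Calabi--Yau metrics}, arXiv:1803.06697.

\bibitem{HS} J. Hu and L. Sheng, \emph{Interior $C^2$ estimates and a Liouville theorem for the complex Monge--Amp\`ere equation under a quadratic lower bound}, arXiv:2610.28375.

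\bibitem{K} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{LS} A.-M. Li and L. Sheng, \emph{A Liouville theorem on the PDE $\det(f_{i\bar j})=1$}, arXiv:1809.00824.

\bibitem{LLZ} C. Li, J. Li and X. Zhang, \emph{A mean value formula and a Liouville theorem for the complex Monge--Amp\`ere equation}, arXiv:1709.05754.

\bibitem{Li} Y. Li, \emph{A new complete Calabi--Yau metric on $\mathbb C^3$}, Invent. Math. 217 (2019), 1--34.

\bibitem{O} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{PSS} D. H. Phong, N. Sesum and J. Sturm, \emph{Multiplier ideal sheaves and the K\"ahler--Ricci flow}, Comm. Anal. Geom. 15 (2007), 613--632.

\bibitem{RS} D. Riebesehl and F. Schulz, \emph{A priori estimates and a Liouville theorem for complex Monge--Amp\`ere equations}, Math. Z. 186 (1984), 57--66.

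\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Degenerations of $\mathbb C^n$ and Calabi--Yau metrics}, Duke Math. J. 168 (2019), 2651--2700.

\bibitem{W} Y. Wang, \emph{A Liouville theorem for the complex Monge--Amp\`ere equation}, preprint (2013).

\bibitem{Y1} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

\bibitem{Y2} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
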